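\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,url}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fans}{\mathfrak{F}}
\newcommand{\fan}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Recovering cluster varieties from generalized associahedra]{Recovering cluster varieties\\ from generalized associahedra}
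\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simple polytope is a generalized associahedron if and only if its faces of dimension at most four are. In simply-laced type, dimension three suffices up to one exception, the $E_6$ pezzotope.
We then study realizations whose quadrilaterals are parallelograms and whose pentagons have no parallel sides. In types $D$ and $E$, the cross-ratios of their edge directions are forced to obey the cluster mutation rule. This identifies the cluster configuration space with the realization space of a configuration of points and lines. It also identifies the positive cluster variety with a space of normal fans, whose compactification has the $g$-vector fans as its corners.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Generalized associahedra are the simple polytopes dual to the cluster complexes of finite type of S.~Fomin and A.~Zelevinsky~\cite{FZ03}.
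Their uniform constructions start from a root system or a cluster algebra and produce a fan together with a polytope, see \cite{CFZ02,HLT11,HPS18}.
The realizations with a prescribed $g$-vector fan are described in \cite{BMDM18,PPPP19} and, through subword complexes, by D.~Jahn, R.~L\"owe and C.~Stump~\cite{JLS20}.
Much less is known once the fan may vary.
In type~$A$, C.~Ceballos and G.~Ziegler~\cite{CZ12} asked for the structure of the space of realizations, and whether the known families are deformations or limits of one another, see also~\cite{CSZ15}.

\medskip

This paper goes from the polytope back to the cluster algebra, in three steps.
Theorem~\ref{thm:local} recovers the exchange matrices, and with them the Dynkin classification, from the faces of dimension at most four.
Theorem~\ref{thm:config} recovers the birational mutation rule in types $D$ and $E$ from the directions of the edges.
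Theorem~\ref{thm:positive} shows that the positive cluster variety of these types is a space of normal fans which is defined by a condition on angles, and which has all $g$-vector fans in its closure.

\medskip

Throughout, a \Dfn{generalized associahedron} is any simple polytope dual to the cluster complex of a finite crystallographic root system, possibly reducible. Names of polytopes refer to combinatorial types.
The polar of the hypersimplex $\Delta(5,2)$ has five non-simple vertices. Cutting them off gives a simple $4$-polytope with $45$ vertices, whose facets are five cubes and ten associahedra.
We call it the \Dfn{pezzotope}. It appears in~\cite{EGP23}, as the $E_6$ pezzotope, in the moduli space of real cubic surfaces.

\begin{theorem}
\label{thm:local}
Let $P$ be a simple polytope of dimension at least three.
\begin{enumerate}[(a)]
\item $P$ is a generalized associahedron if and only if all its faces of dimension at most four are generalized associahedra.
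\item Suppose that every $3$-face of $P$ is a cube, a pentagonal prism or an associahedron. Then $P$ is a generalized associahedron if and only if none of its $4$-faces is the pezzotope.
\end{enumerate}
\end{theorem}

Call a simple polytope \Dfn{pentagonal} if each of its $2$-faces is a parallelogram or a pentagon without parallel sides.
The $ADE$ classification then arises from a hypothesis that mentions neither roots nor quivers.

\begin{corollary}
\label{cor:ade}
A pentagonal polytope is combinatorially a product of generalized associahedra of types $A$, $D$ and $E$, unless one of its faces is a dodecahedron, a truncated square trapezohedron or the pezzotope. Conversely, every such product has a pentagonal realization.
\end{corollary}

For comparison, the simple polytopes whose $2$-faces are triangles and quadrilaterals are the products of simplices, see~\cite{DDS04}.

\medskip

Now fix an irreducible simply-laced root system $\Phi$ of rank $n\ge2$ with $N$ positive roots, its generalized associahedron, and a field $\KK$.
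Each vertex $v$ carries an exchange matrix $(b_{jk})$ indexed by the edges at~$v$.
A \Dfn{$Y$-pattern} is a family of numbers $y_{v,k}\in\KK\setminus\{0,-1\}$, one for each edge $k$ at each vertex $v$, which changes along the edge $k$ by the rule
\begin{equation}
\label{eq:ymut}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{\max(b_{kj},0)}(1+y_k)^{-b_{kj}}\quad(j\ne k)
\end{equation}
of~\cite{FZ07}.
The set $\M_\Phi(\KK)$ of $Y$-patterns is the locus of the cluster $\mathcal X$-variety on which all cluster coordinates are finite and non-zero.
This is the \Dfn{cluster configuration space} of N.~Arkani-Hamed, S.~He and T.~Lam~\cite{AHL21}, which in type $A_n$ parametrizes $n+3$ points on a line.

An \Dfn{edge configuration} assigns a point of $\PP^{n-1}(\KK)$ to each edge so that
\begin{enumerate}[(i)]
\item the $n$ edges at a vertex have independent points,
\item opposite sides of a quadrilateral have the same point, and
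\item the sides of a pentagon have five distinct collinear points.
\end{enumerate}
The edge directions of a pentagonal realization form an edge configuration over~$\RR$.
Let $e$ be a side of a pentagon $\pi$, and let $x_1,x_2,x_3,x_4$ be vectors representing the other four sides in the order in which they follow~$e$.
With $[ab]=\det(x_a,x_b)$, define the \Dfn{cross-ratio}
\[
z(e,\pi)=\frac{[32]\,[14]}{[13]\,[24]}.
\]
It does not depend on the orientation of~$\pi$.

\begin{theorem}
\label{thm:config}
Let $\Phi$ be of type $D_n$ with $n\ge4$, or $E_6$, $E_7$, $E_8$.
In every edge configuration, the number
\[
y_{v,k}=z(k,\pi)^{\,b_{jk}},\qquad\text{where the edges $j,k$ at $v$ span a pentagon $\pi$},
\]
is independent of $j$, and these numbers form a $Y$-pattern.
This defines a bijection
\[
\{\text{edge configurations over }\KK\}\big/\mathrm{PGL}_n(\KK)\ \longrightarrow\ \M_\Phi(\KK).
\]
\end{theorem}

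Call a pentagonal polytope \Dfn{blunt} if the two angles at each side of each pentagon add up to more than $180^\circ$. This condition is affinely invariant.
It is a strict form of local convexity of the normal fan in the sense of~\cite{LR02}.
Let $\Fans_\Phi$ be the space of complete simplicial fans realizing the cluster complex, with rays labelled by the cluster variables, modulo linear isomorphism.
Let $\M_\Phi^{+}\cong\RR_{>0}^n$ be the space of positive $Y$-patterns, and let $\overline{\M}{}_\Phi^{+}$ be its closure when each $y_{v,k}$ is allowed to range over $[0,\infty]$.
The latter is the nonnegative part of the special completion of V.~Fock and A.~Goncharov~\cite{FG16}. It has one chart $\RR_{\ge0}^n$ for each seed.

\begin{theorem}
\label{thm:positive}
Let $\Phi$ be as in Theorem~\ref{thm:config}. The cross-ratios define a homeomorphism
\[
\{\text{normal fans of blunt realizations}\}\big/\mathrm{GL}_n(\RR)\ \cong\ \M_\Phi^{+}.
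\]
It extends to a homeomorphism from the closure of the left-hand side in $\Fans_\Phi$ onto $\overline{\M}{}_\Phi^{+}$.
All fans in this closure are polytopal, and the origin of the chart of a seed corresponds to the $g$-vector fan of that seed.
\end{theorem}

Taking the type cones of these fans into account gives the space of the polytopes themselves.

\begin{corollary}
\label{cor:space}
In types $D$ and $E$, the blunt realizations of the generalized associahedron form, modulo affine maps, a contractible manifold of dimension $N+n-1$.
\end{corollary}

\begin{remark}
The fan attached to a positive point is not new. It is the fan of infinitesimal cluster earthquakes of T.~Asaka, T.~Ishibashi and S.~Kano~\cite{AIK22}, who also obtain $g$-vector fans as limits of their earthquake maps. The heights that we use to realize it are of the kind introduced in~\cite{HPS18}.
The point of Theorems~\ref{thm:config} and~\ref{thm:positive} is that there are no other configurations or fans.
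This needs a branch point in the Dynkin diagram and fails in type~$A_3$, see Example~\ref{ex:unbalanced}.
We do not decide whether the space of \emph{all} realizations is connected, which is also asked in~\cite{CZ12}.
\end{remark}

\section{A local characterization of generalized associahedra}
\label{sec:local}

\subsection{Exchange matrices from faces}

Let $P$ be a simple $n$-polytope. We call the edges at a vertex $v$ its \Dfn{directions}. Every set of directions spans a face.
\Dfn{Crossing} the direction $k$ leads to a vertex $\mu_kv$.
We identify the directions at $v$ and at $\mu_kv$ so that $k$ is the same edge, and $j,k$ span the same $2$-face, at both vertices.
Once the directions at a base vertex are numbered, walks from this vertex thus correspond to words in $1,\dots,n$.

\begin{lemma}
\label{lem:walk}
Let $P$ and $P'$ be simple $n$-polytopes, each with a base vertex whose directions are numbered.
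Suppose that for every word and all $j\neq k$, the $2$-faces spanned by $j,k$ at the ends of the two walks have the same number of sides.
Then $P$ and $P'$ are combinatorially equivalent.
\end{lemma}

\begin{proof}
The walk around an $m$-gon spanned by $j,k$ has the word $jkj\cdots$ of length $m$, and it changes the numbering by the permutation $(j\,k)^m$.
The $2$-skeleton of $P$ is simply connected. So two walks from the base vertex with the same end are related by inserting and deleting backtracks and walks around $2$-faces.
By assumption the corresponding walks in $P'$ are related in the same way, and conversely.
We obtain a bijection between the vertices.
It preserves faces, since the vertices of a face are those reached from one of them by the words in a fixed set of letters.
\end{proof}

For a skew-symmetrizable integer matrix $B$, let $S=S(B)$ have the entries $s_{jk}=\sgn(b_{jk})\sqrt{|b_{jk}b_{kj}|}$.
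This matrix is skew-symmetric and conjugate to $B$ by a positive diagonal matrix, so it mutates by the usual rule. That is, $\mu_k$ negates row and column $k$, and otherwise
\[
s_{jl}'=s_{jl}+\sgn(s_{jk})\max(s_{jk}s_{kl},0).
\]
We use the following facts from \cite{FZ03,CFZ02}.
\begin{enumerate}
\item[(F1)] $B$ is of finite type if and only if $s_{jk}^2\le3$ throughout its mutation class \cite[Theorem~1.8]{FZ03}.
\item[(F2)] In finite type, the seeds are the vertices of a generalized associahedron, and mutation is crossing. The face spanned by a set of directions is the generalized associahedron of the corresponding submatrix. For $s_{jk}^2=0,1,2,3$, the directions $j,k$ span a polygon with $4,5,6,8$ sides.
\item[(F3)] In finite type, if $s_{jk},s_{kl},s_{lj}$ are non-zero, then they have the same sign and their product is an integer \cite[Section~7]{FZ03}.
\end{enumerate}

For the rest of this section, \emph{assume that $n\ge3$ and that all $3$-faces of $P$ are generalized associahedra}.
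Two directions $j,k$ at $v$ then have a \Dfn{weight} $w_{jk}=0,1,2,3$, according as they span a polygon with $4,5,6,8$ sides.
They are \Dfn{adjacent}, written $j\sim k$, if $w_{jk}>0$.
For distinct neighbours $j,l$ of $k$, define $\eps_k(j,l)\in\ZZ/2$ by
\[
\eps_k(j,l)=1\quad\Longleftrightarrow\quad j\sim l\text{ at $v$ or at $\mu_kv$}.
\]
A real skew-symmetric matrix $S$ \Dfn{fits} at $v$ if $s_{jk}^2=w_{jk}$ for all $j\ne k$, and if for distinct neighbours $j,l$ of $k$ we have $\eps_k(j,l)=1$ exactly when $s_{jk}s_{kl}>0$.

In a generalized associahedron the matrix of each seed fits.
Indeed, if $s_{jk}s_{kl}>0$ then $s'_{jl}\ne s_{jl}$, and if $s_{jk}s_{kl}<0$ then $s'_{jl}=s_{jl}=0$ by (F3).
On three directions, a fitting matrix is unique up to a global sign. Looking at $3$-faces therefore gives the following rules in~$P$.
\begin{enumerate}
\item[(R0)] If a matrix fits in a $3$-face at $v$, then its mutation at a direction $k$ of this face fits in the face at $\mu_kv$.
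\item[(R1)] Crossing $k$ does not change $w_{jl}$ unless $j$ and $l$ are both neighbours of~$k$.
\item[(R2)] If $j,l$ are non-adjacent neighbours of $k$, then crossing $j$ changes $\eps_k(j,l)$.
\end{enumerate}
Two further properties hold in every generalized associahedron, as one reads off the signs in a row of~$S$. Each of them concerns a single $4$-face.
\begin{enumerate}
\item[(E)] For distinct neighbours $j,l,m$ of $k$, we have $\eps_k(j,l)+\eps_k(j,m)+\eps_k(l,m)=0$.
\item[(C)] If $j\ne k$ are not adjacent and $l,m$ are neighbours of $j$, then crossing $k$ preserves $\eps_j(l,m)$.
\end{enumerate}

\begin{lemma}
\label{lem:fit}
If \textup{(E)} and \textup{(C)} hold at all vertices of $P$, then each vertex admits a skew-symmetrizable integer matrix $B$ such that $S(B)$ fits.
\end{lemma}

\begin{proof}
Consider a chordless cycle in the adjacency graph at a vertex.
Call a direction $k$ on it a \emph{turn} if $\eps_k(j,l)=0$ for its two neighbours $j,l$ on the cycle.
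We claim that the number of turns is even and that the product of the weights along the cycle is a square.
For a triangle there are no turns, and we may use (F3).

We proceed by induction on the length.
Let $i,j,k,l$ be consecutive on a longer cycle, and cross~$k$.
By (R1), the only weight among the directions of the cycle that can change is $w_{jl}$.
By (C), the directions other than $j,k,l$ keep their values of $\eps$.
By (R2) the value $\eps_j(i,k)$ changes, and so does the analogous value at~$l$.
If $k$ is a turn, the cycle therefore persists, with the same weights and the same parity of the number of turns.
Crossing one direction if all of them are turns, we may thus assume that $k$ is not a turn.
After crossing $k$ we then have $w'_{jl}=w_{jk}w_{kl}$ by (R0), and omitting $k$ leaves a shorter chordless cycle.
By (E),
\[
\eps'_j(i,l)=\eps'_j(i,k)+\eps'_j(k,l)=\big(\eps_j(i,k)+1\big)+1=\eps_j(i,k),
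\]
and similarly at $l$. The shorter cycle has the same turns and the same product of weights, which proves the claim.

By (E) we can choose signs $\sigma_{kj}=\pm1$, for $k\sim j$, with $\sigma_{kj}\sigma_{kl}=(-1)^{\eps_k(j,l)}$.
The product of the signs $-\sigma_{jk}\sigma_{kj}$ over the edges of a chordless cycle is $-1$ raised to the number of turns, hence~$1$.
Chordless cycles generate the cycle space over $\ZZ/2$. So there are signs $\tau_k$ with $-\sigma_{jk}\sigma_{kj}=\tau_j\tau_k$.
The matrix with non-zero entries $s_{kj}=\tau_k\sigma_{kj}\sqrt{w_{kj}}$ is skew-symmetric and fits.
In the same way, there are $d_k\in\{1,2,3,6\}$ such that $w_{jk}d_jd_k$ is a square whenever $j\sim k$.
Then $d_k/d_j=w_{jk}^{\pm1}$, and $b_{jk}=s_{jk}\sqrt{d_k/d_j}$ defines the required integer matrix.
\end{proof}

\begin{proposition}
\label{prop:EC}
If \textup{(E)} and \textup{(C)} hold at all vertices, then $P$ is a generalized associahedron.
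\end{proposition}

\begin{proof}
Let $S$ fit at $v$. We show that $\mu_kS$ fits at $\mu_kv$.
By (R0), it gives the correct weights, and the correct value of $\eps$ on every triple of directions containing~$k$.
It remains to consider $\eps_j(l,m)$ with $k\notin\{j,l,m\}$.
If $j\not\sim k$, then row $j$ of $S$ does not change, and (C) applies.
If $j\sim k$, then $\eps_j(l,m)=\eps_j(k,l)+\eps_j(k,m)$ by (E), and the values prescribed by $\mu_kS$ satisfy the same identity.

Now take a matrix $B$ from Lemma~\ref{lem:fit}. Along every walk the mutated matrix fits, so $B$ is of finite type by (F1).
By (F2) and Lemma~\ref{lem:walk}, $P$ is equivalent to the generalized associahedron of~$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
The condition is necessary by (F2). If it holds, then (E) and (C) hold in every $4$-face and hence in $P$, so Proposition~\ref{prop:EC} applies.
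\end{proof}

\subsection{The simply-laced case and the pezzotope}

We first fix names for the edges of the three-dimensional associahedron.

\begin{example}[$A_3$-example]
\label{ex:A3}
The associahedron is obtained from a triangular bipyramid by cutting off the three vertices of the equator.
It has two \Dfn{poles} and three disjoint quadrilaterals.
Any two quadrilaterals are joined by an \Dfn{equatorial} edge, and each quadrilateral is joined to each pole by a \Dfn{polar} edge.
Equatorial and polar edges alternate around a quadrilateral.
The sides of each of the six pentagons are, in cyclic order,
\[
\text{equatorial},\quad\text{side of a quadrilateral},\quad\text{polar},\quad\text{polar},\quad\text{side of a quadrilateral}.
\]
We have $\eps=0$ on equatorial edges and $\eps=1$ on polar edges.
\end{example}

In the next three lemmas, \emph{every $3$-face of $P$ is a cube, a pentagonal prism or an associahedron}.
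A direction $t$ outside a face $F$ is well defined at all vertices of $F$, since it leaves a fixed facet containing $F$.
We say that $t$ \Dfn{touches} an edge of $F$ if it is adjacent to it.
Example~\ref{ex:A3} gives two more rules.
\begin{enumerate}
\item[(R3)] Two neighbours of $k$ are not adjacent at both ends of the edge $k$.
\item[(R4)] A direction $t$ outside a pentagon touches either no side, or all but two disjoint sides. In the second case, the side between these two is equatorial in the associahedron spanned by $t$ and the pentagon, and the other two touched sides are polar.
\end{enumerate}
A \Dfn{star} consists of a direction $k$, its centre, and three pairwise non-adjacent neighbours of $k$, its leaves.
A pair of leaves is \Dfn{marked} if $\eps_k=1$ on it.
Crossing a leaf gives a star again by (R1), and it switches the marks of the two pairs containing this leaf by (R2).

\begin{lemma}
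\label{lem:star}
No star has exactly one marked pair.
\end{lemma}

\begin{proof}
Suppose that a star at $v$ has centre $k$ and leaves $i,j,l$, and that only $\{j,l\}$ is marked.
We label the sides of pentagons cyclically by $e_0,\dots,e_4$, with $e_0=k$ and $v=e_0\cap e_1$.

\emph{Claim 1. After crossing $i$, the pair $\{j,l\}$ is unmarked.}
Take $e_1=i$. The side $e_0$ is equatorial for both $j$ and $l$, so both touch exactly $e_0,e_2,e_3$.
They are not adjacent at $e_0\cap e_1$, and hence not at $e_1\cap e_2$.
They are adjacent at $e_4\cap e_0$, hence at $e_3\cap e_4$, and hence by (R3) not at $e_2\cap e_3$.
So they are adjacent at neither end of $e_2$, which is the edge $k$ at $\mu_iv$.

\emph{Claim 2. After crossing $j$, the pair $\{i,l\}$ is unmarked.}
Take $e_1=j$. Then $i$ touches $e_0,e_2,e_3$.
For $l$, the side $e_0$ is polar and $e_1$ is not touched, so $l$ touches $e_4,e_0,e_2$.
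The adjacency of $i$ and $l$ can thus change only along $e_0$ and $e_2$, and it changes an even number of times around the pentagon.
It does not change along $e_0$, so it does not change along $e_2$.

By Claim~2 and (R2), the only marked pair at $\mu_jv$ is $\{i,j\}$.
By Claim~1, applied at $\mu_jv$, this pair is unmarked at $\mu_l\mu_jv$.
By (R2) it is then marked at $\mu_j\mu_l\mu_jv=\mu_lv$.
This contradicts Claim~2 with $j$ and $l$ interchanged.
\end{proof}

\begin{lemma}
\label{lem:noK4}
If no vertex has four pairwise adjacent directions, then \textup{(E)} and \textup{(C)} hold everywhere.
\end{lemma}

\begin{proof}
Suppose that (E) fails for neighbours $i,j,l$ of $k$.
By (R3), a pair with $\eps_k=1$ is adjacent at exactly one end of the edge $k$.
If there is only one such pair, then the other end carries a star contradicting Lemma~\ref{lem:star}.
So there are three such pairs. They are not all adjacent at the same end, so at one end $v$ exactly one pair, say $\{j,l\}$, is adjacent.
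Take the pentagon with $e_0=k$ and $e_1=i$ at $v$.
For both $j$ and $l$, the side $e_0$ is polar and $e_1$ is not touched, so $e_2$ is equatorial and $e_3$ is not touched.
Moreover, $j\sim l$ holds at $e_1\cap e_2$ and thus fails at $e_2\cap e_3$.
The latter vertex carries a star with centre $e_2$ and leaves $e_3,j,l$ in which only $\{j,l\}$ is marked. This contradiction proves (E).

For (C), let $Q$ be the quadrilateral spanned by $j,k$, and let $I$ be the set of its vertices at which $l\sim m$.
By (R1), the adjacencies of $l,m$ with $j,k$ are constant on $Q$.
If $k$ is not adjacent to both $l$ and $m$, then $I$ is invariant under crossing $k$, and (C) follows.
Otherwise $I$ contains no two consecutive vertices, by (R3). If $I$ is empty or a diagonal, then (C) again follows.
It remains to exclude $I=\{x\}$.

At $x$ we have $\eps_l(j,m)=\eps_l(k,m)=1$, so $\eps_l(j,k)=0$ by (E).
In the associahedron spanned by $j,k,l$, the edges $l$ at $x$ and at the opposite vertex $x'$ of $Q$ are therefore equatorial.
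Let them lead to the quadrilaterals $Q_1$ and $Q_2$.
The direction $m$ touches all sides of $Q$. By (R3) and (R1) it touches no side of $Q_1$.
Consider either pentagon containing the edge $l$ at $x'$.
Here $m$ touches the side in $Q$ and misses the two sides next to it, as $I=\{x\}$. By (R4) it touches the remaining two.
Hence $m$ touches both polar edges at $Q_2$ and, by (R1), all sides of $Q_2$.
In a pentagon meeting $Q_1$ and $Q_2$, it now misses the side in $Q_1$ and touches both sides disjoint from that one. This contradicts (R4).
\end{proof}

\begin{lemma}
\label{lem:K4}
Four pairwise adjacent directions span a pezzotope.
\end{lemma}

\begin{proof}
We work in the $4$-face that they span.
Say that a vertex has type $K$ if its directions are pairwise adjacent, and type $M$ if they form a star with all pairs marked.
Say that it has type $U$ if it is reached from a vertex of type $M$ by crossing a leaf.
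By (R2) and Lemma~\ref{lem:star}, a vertex of type $U$ carries a star without marks.

By (R3), crossing a direction $k$ at type $K$ leads to type $M$ with centre $k$. Crossing the centre at type $M$ leads to type $K$.
Now let $u=\mu_iv$, where $v$ has type $M$ with centre $k$ and leaves $i,j,l$.
The vertex $\mu_ju=\mu_i\mu_jv$ arises from an unmarked star by crossing $j$, and from another one by crossing $i$.
All its pairs are thus marked, so crossing any leaf at $u$ leads to type $M$.
Finally, walk around the pentagon spanned by $i,k$, starting from $u$ along $i$.
The next three vertices have types $M,K,M$, and we then cross a leaf to arrive at $\mu_ku$. So $\mu_ku$ has type $U$, and its centre is the edge back to $u$.

The adjacency graph at the end of a walk from the given vertex thus depends only on its word.
By Lemma~\ref{lem:walk} there is at most one such $4$-polytope.
The pezzotope is one, since each of its five uncut vertices is a pole of four associahedra.
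\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
If no $4$-face is the pezzotope, then Lemmas~\ref{lem:K4} and~\ref{lem:noK4} allow us to apply Proposition~\ref{prop:EC}.
The pezzotope violates (E) at a vertex of type $K$, so it is not a face of a generalized associahedron.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ade}]
The first statement is clear in dimension at most two.
There are exactly six simple $3$-polytopes whose $2$-faces are quadrilaterals and pentagons. They are the duals of the convex deltahedra without a vertex of degree three, see for example~\cite{DD08}.
These are the cube, the pentagonal prism, the dual of the snub disphenoid, the associahedron, the truncated square trapezohedron and the dodecahedron.

The third polytope has an edge lying in two quadrilaterals, and the facets $G,G'$ at the two ends of this edge are both adjacent to one pentagon $\pi$.
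If the quadrilaterals are parallelograms, then $G$ and $G'$ are parallel, and so are the sides $G\cap\pi$ and $G'\cap\pi$.
This polytope is thus not a face of a pentagonal polytope, and Theorem~\ref{thm:local}(b) gives the first statement.
The converse follows by taking products of segments and of the polytopes of Proposition~\ref{prop:fans} below.
\end{proof}

\begin{example}
The pezzotope has to be excluded in Corollary~\ref{cor:ade}.
Its symmetric realization has the facet normals $\mathbf e_i$ and $\mathbf e_i+\mathbf e_j+\mathbf e_k$ in $\RR^5/\RR(1,\dots,1)$.
All its quadrilaterals lie in the five regular cubes.
In suitable coordinates, each pentagon has the normals $(1,0)$, $(1,1)$, $(0,1)$, $(-2,-1)$, $(-1,-2)$, no two of which are parallel.
\end{example}

\section{\texorpdfstring{$Y$}{Y}-patterns from edge directions}
\label{sec:config}

From now on $\Phi$ is irreducible and simply-laced of rank $n\ge2$. The adjacency graph at every vertex is then connected.
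An edge configuration restricts to an edge configuration on each face, in the subspace spanned by its points.
For adjacent directions $j,k$ at $v$ spanning a pentagon $\pi$, we write
\[
y^{(j)}_{v,k}=z(k,\pi)^{\,b_{jk}}.
\]

\subsection{Pentagons}

Consider a pentagon with sides $e_0,\dots,e_4$ and cross-ratios $z_i=z(e_i,\pi)$.
Choose a coordinate on its line in which the five points are $0,t_1,t_2,t_3,\infty$. Then
\begin{equation}
\label{eq:slopes}
z_0=\frac{t_2-t_3}{t_3-t_1},\qquad
z_4=\frac{(t_1-t_2)\,t_3}{(t_3-t_1)\,t_2},\qquad
z_1=-\frac{t_2}{t_3}.
\end{equation}
We deduce $z_4z_1=1+z_0$, and by symmetry
\begin{equation}
\label{eq:lyness}
z_{i-1}z_{i+1}=1+z_i .
\end{equation}
In particular $z_i\notin\{0,-1\}$.
Equation~\eqref{eq:lyness} says precisely that the pair $y^{(j)}_{v,k},y^{(k)}_{v,j}$ changes according to~\eqref{eq:ymut} when $k$ is crossed.
Solving~\eqref{eq:slopes} also gives
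\begin{equation}
\label{eq:solve}
t_2=-\frac{z_0\,t_1}{1+z_4},\qquad t_3=\frac{z_0z_4\,t_1}{(1+z_0)(1+z_4)}.
\end{equation}

\begin{lemma}
\label{lem:exist}
For every $Y$-pattern $y$ there is an edge configuration with $y^{(j)}_{v,k}=y_{v,k}$ for all $v$ and all $j\sim k$.
\end{lemma}

\begin{proof}
Place independent variables $Y_1,\dots,Y_n$ at a vertex $v_0$.
Mutation produces rational functions $Y_{v,k}$. They depend only on $v$ and $k$, because~\eqref{eq:ymut} closes up around quadrilaterals and pentagons.
Let $R$ be the localization of $\ZZ[Y_1,\dots,Y_n]$ at the kernel of the evaluation $Y_i\mapsto y_{v_0,i}$.
By induction along walks, $Y_{v,k}$ and $1+Y_{v,k}$ are units of $R$, and $Y_{v,k}$ evaluates to $y_{v,k}$.
Let $p_{v,k}\in\KK^n$ be the value of the logarithmic gradient
\[
\Big(\frac{Y_i}{Y_{v,k}}\,\frac{\partial Y_{v,k}}{\partial Y_i}\Big)_{1\le i\le n}.
\]
Differentiating~\eqref{eq:ymut} shows that crossing $k$ gives
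\begin{equation}
\label{eq:pmut}
p_k'=-p_k,\qquad
p_j'=\begin{cases}
p_j+\frac{1}{1+y_k}\,p_k&\text{if }b_{kj}=1,\\[2pt]
p_j+\frac{y_k}{1+y_k}\,p_k&\text{if }b_{kj}=-1,\\[2pt]
p_j&\text{if }b_{kj}=0.
\end{cases}
\end{equation}
Each edge thus receives a well-defined point, and conditions (i) and (ii) hold.

Consider a pentagon spanned at some vertex by directions $e_0=1$ and $e_4=2$ with $b_{12}=1$.
Put $f=1+y_1+y_1y_2$.
Up to inversion, its sides carry the variables $y_1$, $y_1y_2/(1+y_1)$, $y_2/f$, $y_1(1+y_2)$, $y_2$. In particular $f\ne0$.
In the coordinate $t$ of the point $p_1+tp_2$, the five sides are at
\[
0,\qquad t_1=1+y_1,\qquad t_2=-\frac{1+y_1}{y_1(1+y_2)},\qquad t_3=\frac{y_2}{1+y_2},\qquad\infty .
\]
The differences of $t_1,t_2,t_3$ are non-zero multiples of $f$, which gives (iii).
Finally, \eqref{eq:slopes} yields $z_0=y_1^{-1}$ and $z_4=y_2$, as required.
\end{proof}

\subsection{Faces of dimension three and four}

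Fix an arbitrary edge configuration.
Let $k$ be a direction at a vertex $v$, and let $J$ be a set of pairwise non-adjacent neighbours of $k$ such that $b_{jk}$ is the same for all $j\in J$.
Then $J$ spans a cube. For $I\subseteq J$, let $v_I$ be the vertex reached by crossing the directions in $I$, and let $e_I$ be the edge $k$ at $v_I$.

By (ii), all edges of the cube in direction $j$ have the same point.
Represent it by a vector $p_j$, and the point of $e_\emptyset$ by a vector $q$.
By (iii) we can scale $p_j$ so that $e_{\{j\}}$ has the point $q+p_j$. Then $e_I$ has the point
\[
q_I=q+\sum_{j\in I}p_j .
\]
Indeed, for distinct $j,l\in I$ this is the intersection of the line through $q_{I\setminus j}$ and $p_j$ with the line through $q_{I\setminus l}$ and $p_l$.

For $j\in J\setminus I$, let $\pi_{I,j}$ be the pentagon spanned by $j,k$ at $v_I$.
Its sides are $e_I$, an edge of the cube, $e_{I\cup j}$, and two more. In this cyclic order, they have the points
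\[
q_I,\qquad p_j,\qquad p_j+q_I,\qquad p_j-\beta_{I,j}\,q_I,\qquad p_j+\alpha_{I,j}\,q_I
\]
for some $\alpha_{I,j}\notin\{0,1\}$ and $\beta_{I,j}\notin\{0,-1\}$.
Omitting indices, the cross-ratios of the first three sides are
\begin{equation}
\label{eq:three}
\frac{\alpha(1+\beta)}{\beta(1-\alpha)},\qquad\frac{\alpha+\beta}{1-\alpha},\qquad\frac{\beta}{\alpha}.
\end{equation}

\begin{lemma}
\label{lem:square}
For distinct $j,l\in J\setminus I$ we have
\[
\alpha_{I\cup j,l}=\frac{\alpha_{I,l}}{1+\beta_{I,j}},\qquad
\beta_{I\cup l,j}=\frac{\beta_{I,j}}{1-\alpha_{I,l}}.
\]
\end{lemma}

\begin{proof}
In the associahedron spanned by $j,k,l$ at $v_I$, the edges $e_I$ and $e_{I\cup\{j,l\}}$ are equatorial, and $e_{I\cup j}$ leads to a pole.
The pentagons at this pole are $\pi_{I,j}$, $\pi_{I\cup j,l}$ and a third one, $\rho$.
The polar sides of $\rho$ are shared with the first two and have the points
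\[
p_j-\beta_{I,j}\,q_I,\qquad p_l+\alpha_{I\cup j,l}\,(q_I+p_j).
\]
Two further sides of $\rho$ lie in the quadrilaterals at the far ends of $e_I$ and $e_{I\cup\{j,l\}}$.
There they are opposite to sides of $\pi_{I,l}$ and $\pi_{I\cup l,j}$, respectively, so by (ii) they have the points
\[
p_l+\alpha_{I,l}\,q_I,\qquad p_j-\beta_{I\cup l,j}\,(q_I+p_l).
\]
The linear form with values $1,\beta_{I,j},-\alpha_{I,l}$ on $q_I,p_j,p_l$ vanishes on the first point in each display.
By (iii) it vanishes on the other two, and these are the two equations.
\end{proof}

\begin{lemma}
\label{lem:determined}
An edge configuration is determined by its values on the $2$-faces through one vertex.
\end{lemma}

\begin{proof}
For a cube or a prism this follows from (ii).
For the three-dimensional associahedron, use the notation above with $J=\{j,l\}$.
By symmetry the vertex is $v_\emptyset$, or $v_{\{j\}}$, or the pole next to $v_{\{j\}}$.
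We then know $\pi_{\emptyset,j}$ and one of $\pi_{\emptyset,l}$, $\pi_{\{j\},l}$.
These determine $q,p_j,p_l$ up to a common factor, and two of the four pairs $(\alpha,\beta)$.
Lemma~\ref{lem:square}, applied to both orders of $j,l$, determines the other two pairs.
Together with (ii), this gives the points of all edges except the third equatorial edge. That point is the intersection of the distinct lines of its two pentagons.

In general, each $2$-face through a neighbour of a vertex $v$ lies in a face of dimension at most three through $v$. So the values are determined successively at all vertices.
\end{proof}

Let $F$ be a face of type $A_3$, and let $k$ be an equatorial or polar edge of $F$ at $v$, with neighbours $j,l$ in $F$.
Call this edge \Dfn{balanced} in $F$ if $y^{(j)}_{v,k}=y^{(l)}_{v,k}$.
This means that its two cross-ratios are equal if it is equatorial, and inverse to each other if it is polar.

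\begin{lemma}
\label{lem:balanced}
If one of the nine equatorial and polar edges of $F$ is balanced, then all of them are. In this case, opposite sides of each quadrilateral of $F$ have equal cross-ratios in their pentagons in $F$.
\end{lemma}

\begin{proof}
Take $J=\{j,l\}$, write $\alpha_j=\alpha_{\emptyset,j}$ and so on, and put
\[
\delta_{jl}=\alpha_j\beta_l(1+\beta_j-\alpha_l)-\alpha_l\beta_j(1+\beta_l-\alpha_j).
\]
By Lemma~\ref{lem:square}, the pentagon $\pi_{\{j\},l}$ has the parameters $\alpha_l/(1+\beta_j)$ and $\beta_l/(1-\alpha_j)$.
By~\eqref{eq:three}, the conditions for the equatorial edge $e_\emptyset$, for the polar edge $e_{\{j\}}$, and for the two sides in direction $l$ are
\begin{align*}
\frac{\alpha_j(1+\beta_j)}{\beta_j(1-\alpha_j)}&=\frac{\alpha_l(1+\beta_l)}{\beta_l(1-\alpha_l)},\\[3pt]
\frac{\alpha_j}{\beta_j}&=\frac{\alpha_l(1+\beta_l-\alpha_j)}{\beta_l(1+\beta_j-\alpha_l)},\\[3pt]
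\frac{\alpha_l+\beta_l}{1-\alpha_l}&=\frac{\alpha_l(1-\alpha_j)+\beta_l(1+\beta_j)}{(1-\alpha_j)(1+\beta_j-\alpha_l)}.
\end{align*}
After clearing denominators, each of them reads $\delta_{jl}=0$.
By symmetry, all conditions at one quadrilateral are thus equivalent. Any two quadrilaterals are joined by an equatorial edge, so the lemma follows.
\end{proof}

In the situation of the lemma we call the face $F$ \Dfn{balanced}.
We record the following consequence. Let $j\sim l$ and let $k$ be a third direction with $k\not\sim j$. Then
\begin{equation}
\label{eq:commute}
y^{(l)}_{\mu_kv,j}=y^{(l)}_{v,j}\qquad\text{if $j,k,l$ span a prism or a balanced face.}
\end{equation}
For a prism this holds because its two pentagons have the same points.

\begin{lemma}
\label{lem:spread}
Let $v$ be a vertex of a face $G$. If all $A_3$-faces of $G$ through $v$ are balanced, then all $A_3$-faces of $G$ are balanced.
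\end{lemma}

\begin{proof}
It suffices to treat an $A_3$-face through a neighbour $v'=\mu_kv$ in $G$ which does not contain the edge $k$.
Let it be spanned by $j$ and two neighbours $l,m$ of $j$. We have to show $y^{(l)}_{v',j}=y^{(m)}_{v',j}$.
The faces spanned by $j,k,l$ and by $j,k,m$ contain $v$.
If $j\sim k$, they are balanced $A_3$-faces, and both sides equal $y^{(k)}_{v',j}$.
If $j\not\sim k$, then by~\eqref{eq:commute} we may replace $v'$ by $v$, where the equality holds by assumption.
\end{proof}

The next statement is the source of the rigidity. Its first step is a consistency condition around a cube, of the kind familiar from discrete integrable systems~\cite{ABS03}.

\begin{proposition}
\label{prop:DE}
In an edge configuration of type $D_n$ with $n\ge4$, or $E_6,E_7,E_8$, every $A_3$-face is balanced.
\end{proposition}

\begin{proof}
Every orientation of the Dynkin diagram occurs at some vertex.
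In type $D_4$ we may thus use the notation above with $J=\{i,j,l\}$.
Lemma~\ref{lem:square} computes $\beta_{\{j,l\},i}$ in two ways, crossing first $j$ or first $l$:
\[
\frac{\beta_i\,(1+\beta_j)}{(1-\alpha_j)(1+\beta_j-\alpha_l)}
=\frac{\beta_i\,(1+\beta_l)}{(1-\alpha_l)(1+\beta_l-\alpha_j)}.
\]
Cancel $\beta_i\ne0$ and clear denominators. Using $(1+\beta_j)(1-\alpha_l)=(1+\beta_j-\alpha_l)-\alpha_l\beta_j$ and the same identity with $j,l$ interchanged, the equation becomes $\delta_{jl}=0$.
So the three $A_3$-faces through $v$ are balanced, and Lemma~\ref{lem:spread} applies.

For $D_n$ with $n\ge5$ we use induction.
Choose a vertex $v$ whose quiver consists of a path $1,\dots,m$ with $m=n-3$, and the arrows $m\to c$, $c\to r$, $c\to s$.
Let $G$ be the facet spanned by all directions but~$r$.
Crossing $c$ and then $s$ leads to a vertex $v'$ of $G$, whose quiver consists of the same path and the cycle
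\[
m\to r\to c\to s\to m .
\]
At $v'$, omitting $c$ leaves a Dynkin quiver of type $D_{n-1}$.
Omitting $1$ also gives type $D_{n-1}$, as it does so at $v$.
The directions of $G$ at $v'$ form the path $1,\dots,m,s,c$, which has at least four elements.
Hence each $A_3$-face of $G$ through $v'$ omits $1$ or $c$, and is balanced by induction.
By Lemma~\ref{lem:spread}, all $A_3$-faces of $G$ are balanced.
The $A_3$-faces through $v$ that do not lie in $G$ lie in the $D_4$-face spanned by $m,c,r,s$.
So all $A_3$-faces through $v$ are balanced, and Lemma~\ref{lem:spread} applies again.

In a Dynkin diagram of type $E$, every path with three nodes lies in a subdiagram of type $D_m$ with $m\ge4$. The statement thus follows from Lemma~\ref{lem:spread} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
By Proposition~\ref{prop:DE}, the number $y_{v,k}=y^{(j)}_{v,k}$ is independent of $j$.
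It differs from $0$ and $-1$, and it is inverted when $k$ is crossed.
The rule~\eqref{eq:ymut} for $y_j'$ follows from~\eqref{eq:lyness} if $j\sim k$, and from~\eqref{eq:commute} otherwise.
So we obtain a $Y$-pattern, and every $Y$-pattern occurs by Lemma~\ref{lem:exist}.

Suppose that two configurations have the same cross-ratios.
Choose a vertex $v$ whose adjacency graph is the Dynkin diagram.
After a projective transformation, the $n$ edges at $v$ have the coordinate points in both configurations.
Label each of the $n-1$ pentagons through $v$ so that $v=e_4\cap e_0$.
Since the diagram is a tree, a diagonal transformation makes the points of all sides $e_1$ agree.
By~\eqref{eq:solve} the configurations then agree on these pentagons, and by (ii) on the quadrilaterals through~$v$.
They are equal by Lemma~\ref{lem:determined}.
\end{proof}

\begin{example}[$D_4$-example]
Take $b_{jk}=1$ for the three leaves $j$, and the $Y$-pattern with $y_k=8$ and $y_j=\tfrac13$.
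Its configuration has
\[
(\alpha_{I,j},\beta_{I,j})=\big(\tfrac23,\tfrac13\big),\quad\big(\tfrac12,1\big),\quad\big(\tfrac14,2\big)\qquad\text{for }|I|=0,1,2,
\]
in accordance with Lemma~\ref{lem:square}.
The triples~\eqref{eq:three} are $(8,3,\tfrac12)$, $(2,3,2)$ and $(\tfrac12,3,8)$.
\end{example}

\begin{example}[$A_3$-example]
\label{ex:unbalanced}
In type $A_3$ there is no third leaf, and $\alpha_j,\beta_j,\alpha_l,\beta_l$ are subject to no equation.
Indeed, the construction in the proof of Lemma~\ref{lem:determined} satisfies all required incidences by Lemma~\ref{lem:square}, and the remaining conditions are open.
Perturbing a configuration from Lemma~\ref{lem:exist} over $\RR$ thus gives a four-dimensional family, in which the $Y$-patterns form the hypersurface $\delta_{jl}=0$.
\end{example}

\section{The positive cluster variety as a space of fans}
\label{sec:positive}

We now take $\KK=\RR$ and first translate bluntness into positivity.

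\begin{lemma}
\label{lem:blunt}
A pentagonal polytope is blunt if and only if all its cross-ratios are positive.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_4$ be the side vectors of a pentagon in counterclockwise order, and put $d_i=\det(x_{i-1},x_{i+1})\neq0$.
The angles at side $i$ add up to more than $180^\circ$ if and only if $d_i>0$. We have
\[
z_i=\det(x_{i+2},x_{i+3})\,\frac{d_i}{d_{i+2}\,d_{i+3}},
\]
and the first factor is positive. So bluntness implies positivity.
Conversely, suppose that $d_id_{i+2}d_{i+3}>0$ for all $i$.
Multiplying these inequalities gives $d_0\cdots d_4>0$, and hence $d_{i+1}d_{i+4}>0$ for all $i$.
All $d_i$ thus have the same sign, and this sign is positive.
\end{proof}

\begin{lemma}
\label{lem:signs}
If corresponding edges of two realizations $P,P'$ are parallel, then $P$ has the same normal fan as $P'$ or as $-P'$.
\end{lemma}

\begin{proof}
Each edge vector of $P'$ is a multiple $\lambda_e\ne0$ of the corresponding vector of $P$.
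In a convex pentagon, the determinants of consecutive sides have a common sign.
So the five products $\lambda_e\lambda_f$ over consecutive sides have a common sign. It is positive, since their product is a square.
As all adjacency graphs are connected, all $\lambda_e$ have the same sign.
\end{proof}

The edge directions of a realization are the normals to the walls of its fan. They make sense for every fan in $\Fans_\Phi$, and this has two consequences.

First, each cross-ratio is a continuous map $\Fans_\Phi\to\RR\PP^1$.
Indeed, consecutive sides of a pentagon are never parallel. So $[32]\ne0$, and $[14]=0$ implies $[13][24]\ne0$.

Second, $\Fans_\Phi$ is Hausdorff.
As five is odd, the five oriented normals of a pentagon can be rescaled by positive numbers so that all consecutive determinants are equal, uniquely up to a common factor.
At a vertex whose adjacency graph is a tree, this singles out a basis up to a common positive factor. It depends continuously and equivariantly on the fan.
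Making it the standard basis selects a continuous representative of each linear equivalence class.
It also shows that only positive scalars fix a labelled fan.

\medskip

Fix a vertex $v_0$ with coordinates $y=(y_1,\dots,y_n)$.
By \cite[Proposition~3.13]{FZ07} we have
\begin{equation}
\label{eq:separation}
y_{v,k}=y^{\,c_{v,k}}\prod_jF_{v,j}(y)^{\,b_{jk}},
\end{equation}
where $(b_{jk})$ is the matrix at $v$.
The $c$-vector $c_{v,k}$ is non-zero and its entries weakly agree in sign, and the $F$-polynomials have nonnegative coefficients and constant term $1$ \cite{DWZ10,GHKK18}.
Hence $y_{v,k}$ extends to a continuous map $\RR_{\ge0}^n\to[0,\infty]$, and its logarithmic gradient $p_{v,k}$ extends to a continuous map $\RR_{\ge0}^n\to\RR^n$ with $p_{v,k}(0)=c_{v,k}$.
By continuity, \eqref{eq:pmut} holds on all of $\RR^n_{\ge0}$, so the vectors $p_{v,k}(y)$ at each vertex form a basis.

Let $g_1,\dots,g_n$ be the dual basis.
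By~\eqref{eq:pmut}, crossing $k$ fixes $g_j$ for $j\ne k$, and
\begin{equation}
\label{eq:wall}
g_k+g_k'=\frac{1}{1+y_{v,k}}\sum_{b_{kj}=1}g_j+\frac{y_{v,k}}{1+y_{v,k}}\sum_{b_{kj}=-1}g_j .
\end{equation}
We thus obtain one vector for each facet, that is, for each cluster variable.
Let $\fan(y)$ be the collection of cones spanned by the vectors of compatible cluster variables.

\begin{proposition}
\label{prop:fans}
For every $y\in\RR_{\ge0}^n$, the collection $\fan(y)$ is the normal fan of a generalized associahedron of type $\Phi$.
The fan $\fan(0)$ is the $g$-vector fan of the seed $v_0$. For $y\in\RR^n_{>0}$, every polytope with normal fan $\fan(y)$ is pentagonal and blunt.
\end{proposition}

\begin{proof}
In skew-symmetric type, the $c$-vectors and the $g$-vectors of a seed are dual bases~\cite{NZ12}.
So $\fan(0)$ is the $g$-vector fan, which is complete and simplicial, see~\cite{HPS18}.
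As $y$ varies, the vectors of each cluster remain a basis.
The radial map from the cluster complex to the unit sphere therefore keeps its degree $\pm1$, and all its maximal simplices remain equally oriented.
Thus adjacent cones lie on opposite sides of their common wall, and a generic vector lies in exactly one cone.
This implies that $\fan(y)$ is a complete simplicial fan \cite[Corollary~4.5.20]{DRS10}.

There is a function $h$ on the cluster variables such that for every mutation
\begin{equation}
\label{eq:heights}
h_k+h_k'>\max\Big(\sum_{b_{kj}=1}h_j,\ \sum_{b_{kj}=-1}h_j\Big),
\end{equation}
see \cite[Section~5]{HPS18}. Here is a short argument.
Tropicalizing the exchange relations extends any values on one cluster to a function for which~\eqref{eq:heights} always holds with equality.
Let $h$ be the sum of these extensions over all clusters and all unit vectors and their negatives.
Each direction has a neighbour, so each of the two sums in~\eqref{eq:heights} is strictly smaller than the other for some summand. This gives the strict inequality.

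The right-hand side of~\eqref{eq:wall} is a convex combination of the two sums.
So $h$ satisfies all wall-crossing inequalities of $\fan(y)$, and it is the vector of support numbers of a polytope with this normal fan \cite[Lemma~2.1]{CFZ02}.

The edges of any such polytope are parallel to the vectors $p_{v,k}(y)$. For positive $y$ it is therefore pentagonal and blunt, by Lemmas~\ref{lem:exist} and~\ref{lem:blunt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Theorem~\ref{thm:config} and Lemma~\ref{lem:blunt}, a blunt realization has a positive $Y$-pattern $y$. After a linear map, its edges are parallel to the vectors $p_{v,k}(y)$.
By Proposition~\ref{prop:fans} and Lemma~\ref{lem:signs}, its normal fan is linearly isomorphic to $\fan(y)$.
Conversely, $\fan(y)$ is the normal fan of a blunt realization with $Y$-pattern $y$.
This proves that the cross-ratios give a bijection onto $\M_\Phi^+$.

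For each vertex $v$, let $U_v\subseteq\overline{\M}{}_\Phi^{+}$ be the open set on which all $y_{v,k}$ are finite.
By~\eqref{eq:separation} with $v_0=v$, these coordinates identify $U_v$ with $\RR_{\ge0}^n$.
We check that these charts cover $\overline{\M}{}_\Phi^{+}$.
Each $\log y_{v,k}$ differs by a bounded amount from the max-plus tropicalization of $Y_{v,k}$, evaluated at $\log y$.
In finite type, the cones on which the $n$ tropical coordinates of a seed are nonpositive cover $\RR^n$. This is the completeness of the Fock--Goncharov fan, see \cite{FG09,AIK22}.
So there is a constant $C$ such that every positive $Y$-pattern has a vertex $v$ with $y_{v,k}\le C$ for all $k$.
As there are finitely many vertices, the same holds on the closure.

Proposition~\ref{prop:fans} gives a continuous map $U_v\to\Fans_\Phi$ for each $v$.
These maps agree on the dense subset $\M_\Phi^+$, and $\Fans_\Phi$ is Hausdorff. So they glue to a continuous map $\overline{\M}{}_\Phi^{+}\to\Fans_\Phi$.
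The cross-ratios recover the coordinates $y_{v,k}$ on $\M_\Phi^+$, and by continuity everywhere, so the map is injective.
Its domain is compact. It is thus a homeomorphism onto a closed subset, which is the closure of the image of $\M_\Phi^+$.
The remaining statements are part of Proposition~\ref{prop:fans}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:space}]
A blunt realization is affinely equivalent to one with normal fan $\fan(y)$, for a unique $y\in\RR_{>0}^n$, and with the vertex $v_0$ at the origin. This representative is unique up to positive scaling.
It is described by the positive support numbers of the $N$ facets not containing $v_0$, which we normalize to have sum one.
The wall-crossing inequalities given by~\eqref{eq:wall} identify the space with an open subset of $\RR_{>0}^n\times\RR^{N-1}$ whose fibres over $\RR_{>0}^n$ are convex.
The heights~\eqref{eq:heights} provide a continuous section, onto which the space retracts along straight lines.
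\end{proof}

\end{document}
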